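# Mass Inequalities for the Hybrid Mesons with Heavy Quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove relations among the heavy hybrid multiplets $H_1,\dots,H_5$ that contain no potential parameter and no quark mass. They follow from the coupled-channel equations that govern these states at leading order in the heavy-quark expansion. If the $\Sigma_u^-$ potential lies above the $\Pi_u$ potential, the order of the orbital levels is fixed and
$$\frac{4}{M_4-M_2}-\frac{6}{M_3-M_4}\le\frac{5}{M_5-M_2}.$$
Under two qualitative conditions on the shape of the potentials, the left side is also positive, that is, $5M_4<3M_2+2M_3$. The constants in both inequalities are optimal. The second is violated by the central values of the lattice charmonium multiplets used to fit the hybrid spin splittings.

**PACS:** 12.39.Mk, 12.39.Pn, 03.65.Ge.

## 1. Introduction

Hybrid mesons, in which the gluon field between a quark and an antiquark is excited, give direct access to the gluonic degrees of freedom of QCD. With heavy quarks they form spin multiplets. Identifying these multiplets, in experiment or on the lattice, requires knowing which patterns of masses are possible.

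Cui, Jin and Wu [1] obtained a spectrum from an instantaneous Bethe–Salpeter (B.S.) equation with a constituent gluon. They found the spin degeneracies, and a first excitation energy of 0.52 GeV for $c\bar cg$ and 0.48 GeV for $b\bar bg$. These numbers refer to one kernel, and the relative motion of the quarks was integrated out.

Later work restored that motion and replaced the kernel by static energies computed on the lattice [2]. The resulting Born–Oppenheimer effective theory couples the $\Pi_u$ and $\Sigma_u^-$ channels [3,4]. It now has precise static potentials [5,6] and spin corrections [7–9], and a recent spectrum is given in [10]. Relations independent of the potentials are known for the splittings *within* a multiplet [8,11]. The splittings *between* multiplets have been found by choosing a parametrization and solving numerically. A disagreement with direct lattice spectra [12] could therefore always be attributed to that choice.

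In this paper we remove the choice, as the inequalities of Martin and collaborators [13,14] do for ordinary quarkonium. With $M_i$ the lowest mass of the multiplet $H_i$, our main result is
$$0<\frac{4}{M_4-M_2}-\frac{6}{M_3-M_4}\le\frac{5}{M_5-M_2}.\tag{1}$$
The right inequality needs only that $\Sigma_u^-$ lie above $\Pi_u$. The left one also needs the shape conditions (S1) and (S2) below. To our knowledge both are new. We also prove the level order that has been seen numerically in [3,4].

Section 2 sets up the equations. In section 3 we study the wave functions and derive the inequalities. Section 4 applies them to published masses, and section 5 contains a discussion.

## 2. The equation of hybrid states

Let $\mathbf r$ be the quark–antiquark separation. The lowest gluonic excitation has spin one, so the wave function is a vector. At leading order it obeys [3,4]
$$\Big[-\frac{\nabla^2}{m}+V_\Pi(r)\Big]\boldsymbol\Psi+\delta(r)\,\hat{\mathbf r}\,(\hat{\mathbf r}\cdot\boldsymbol\Psi)=M\boldsymbol\Psi,\qquad \delta=V_\Sigma-V_\Pi .\tag{2}$$
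Here $m$ is twice the reduced mass, and the rest masses are included in $V_\Pi$. The quark spins do not appear, which is the spin symmetry of [1]. We rescale energies so that $m=1$. All hypotheses and results are unchanged by this rescaling, so they apply alike to $c\bar c$, $b\bar c$ and $b\bar b$.

Throughout we assume:

**(S0)** $V_\Pi$ and $\delta$ are continuous for $r>0$ and grow at most polynomially. Near $r=0$, $rV_\Pi$ and $\delta$ are bounded. Moreover $V_\Pi\to\infty$ as $r\to\infty$, $\delta\ge0$, and $\delta\not\equiv0$.

The spectrum is then discrete, and the eigenfunctions and their derivatives decay faster than any exponential. This justifies the integrations by parts below. Define
$$h(\nu)=-\frac{d^2}{dr^2}+\frac{\nu}{r^2}+V_\Pi ,$$
acting on functions that vanish at the origin. Let $l$ be the total angular momentum without the quark spins. Equation (2) separates into three kinds of radial problem [3,4].

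For $l=0$ the operator is $h(2)+\delta$, with lowest eigenvalue $M_3$. For $l\ge1$ put $\nu=l(l+1)$. One parity has the operator $h(\nu)$, with lowest eigenvalue $N_l$. The other has
$$\begin{pmatrix}h(\nu+2)+\delta&-2\sqrt\nu/r^2\\-2\sqrt\nu/r^2&h(\nu)\end{pmatrix},\tag{3}$$
acting on a pair $(f,g)$, with lowest eigenvalue $C_l$.

The lowest gluonic excitation on the lattice has quantum numbers $1^{+-}$ (see [6]). It gives these multiplets:

| Multiplet | Mass | Spin singlet | Spin triplet |
|---|---|---|---|
| $H_1$ | $M_1=C_1$ | $1^{--}$ | $(0,1,2)^{-+}$ |
| $H_2$ | $M_2=N_1$ | $1^{++}$ | $(0,1,2)^{+-}$ |
| $H_3$ | $M_3$ | $0^{++}$ | $1^{+-}$ |
| $H_4$ | $M_4=C_2$ | $2^{++}$ | $(1,2,3)^{+-}$ |
| $H_5$ | $M_5=N_2$ | $2^{--}$ | $(1,2,3)^{-+}$ |

The $S$-wave gluon of [1] is a $1^{--}$ excitation. It leads to equations of the same form with the parities reversed.

We can complete the square in the quadratic form of (3) in two ways:
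$$Q_l=\langle f|h(l^2-l)+\delta|f\rangle+\langle g|h(l^2-l)|g\rangle+2\int\frac{(\sqrt{l+1}\,f-\sqrt l\,g)^2}{r^2}\,dr,\tag{4}$$
$$Q_l=\langle f|h(2)+\delta|f\rangle+\langle g|h(\nu-4)|g\rangle+\int\frac{(\sqrt\nu\,f-2g)^2}{r^2}\,dr.\tag{5}$$
We shall also use a standard identity. If $\psi>0$ is the ground state of a one-channel operator $h$, with eigenvalue $e$, then
$$\langle\chi\psi|h-e|\chi\psi\rangle=\int\psi^2\chi'^2\,dr.\tag{6}$$

## 3. The wave functions and the mass inequalities

Let $u>0$ and $v>0$ be the normalized ground states of $h(2)$ and $h(2)+\delta$. They are the wave functions of $H_2$ and $H_3$, and both behave as $r^2$ at the origin.

### 3.1 The order of the levels

The pair $(0,g)$, with $g$ the ground state of $h(\nu)$, has energy $N_l$ and is not an eigenvector of (3). Hence $C_l<N_l$. This is the lowering by $\Lambda$-doubling noted in [3].

For $l\ge2$, equation (4) gives $C_l\ge N_{l-1}$. Equality would make $f$ and $g$ nonzero multiples of the positive ground state of $h(l^2-l)$, with $\int\delta f^2=0$. This is impossible.

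Finally, $(f,g)=(\sqrt2\,v,\sqrt3\,v)$ in (4) gives $M_4\le M_3-\frac35\int\delta v^2$. Under (S0) alone we therefore have
$$C_1<N_1<C_2<N_2<C_3<\cdots,\qquad M_1<M_2<M_4<\min(M_3,M_5).\tag{7}$$

### 3.2 The inequality for arbitrary potentials

Let $l\ge2$, and suppose $\varepsilon=M_3-C_l>0$. For $l=2$ this follows from (7). We have
$$h(\nu-4)=\frac2l\,h(l^2-l)+\frac{l-2}{l}\,h(\nu)\ \ge\ \bar N_l\equiv\frac{2N_{l-1}+(l-2)N_l}{l}.$$
In this subsection we measure energies from $\bar N_l$. Then $h(\nu-4)\ge0$, and the lowest eigenvalue of $h(\nu)$ is $\Omega=N_l-\bar N_l>0$.

We first eliminate the $\Sigma$ channel. Insert the ground state $(f,g)$ of (3) in (5), and use $h(2)+\delta\ge M_3$:
$$0\ge\int\Big[\varepsilon f^2+\frac{(\sqrt\nu f-2g)^2}{r^2}\Big]dr+\langle g|h(\nu-4)-C_l|g\rangle .$$
In particular $g\not\equiv0$. At each $r$, the minimum of the square bracket over $f$ is $Ug^2$, where
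$$U=\frac4{r^2+b^2},\qquad b^2=\frac\nu\varepsilon .$$
Therefore $C_l\ge e$, where $e$ is the lowest eigenvalue of $h(\nu-4)+U$. Since $U<4/r^2$, we also have $e<\Omega$.

Let $\psi$ be the normalized eigenfunction belonging to $e$. From $h(\nu-4)\ge0$ and Jensen's inequality,
$$e\ge\langle U\rangle_\psi\ge\frac4{\langle r^2\rangle_\psi+b^2}>0.\tag{8}$$
Next we use $r\psi$ as a trial function for $h(\nu)$, a device familiar from the dipole bounds of [14]. By (6),
$$\Omega\langle r^2\rangle_\psi\le1+e\langle r^2\rangle_\psi+4-\langle r^2U\rangle_\psi .$$
Since $4-r^2U=b^2U$, the first inequality in (8) gives
$$(\Omega-e)\langle r^2\rangle_\psi\le1+b^2e.$$
By (8) we may replace $\langle r^2\rangle_\psi$ with $4/e-b^2$. The terms $b^2e$ cancel, leaving $4/e\le b^2+5/\Omega$.

We now use $C_l\ge e$ and restore the zero of energy. This gives $C_l>\bar N_l$ and
$$\frac4{C_l-\bar N_l}-\frac{l(l+1)}{M_3-C_l}\le\frac5{N_l-\bar N_l}.\tag{9}$$
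For $l=2$ we have $\bar N_2=M_2$. Thus, **for all potentials obeying (S0),**
$$\boxed{\ \frac4{M_4-M_2}-\frac6{M_3-M_4}\le\frac5{M_5-M_2}\ }\tag{10}$$

### 3.3 The shape of the wave functions

For the other half of (1) we add two conditions:

**(S1)** $rV_\Pi(r)$ is convex. For a smooth potential this means $\nabla^2V_\Pi\ge0$ for $r>0$.

**(S2)** $\delta(r)$ is nondecreasing, and $\delta(r)/r^2$ is nonincreasing.

Condition (S1) is the Laplacian condition of [13]. It allows a Coulomb term of either sign plus a linear, quadratic or string-like $\sqrt{\sigma^2r^2+c^2}$ term. Condition (S2) says that the splitting opens no faster than its short-distance law $\delta\propto r^2$.

In sections 3.3 and 3.4 we set $M_2=0$ and write $D=M_3-M_2>0$. Brackets $\langle\cdot\rangle$ denote averages with the weight $u^2$. We define
$$u^2=r^4e^{-\phi},\qquad\lambda^2=\frac{30}{\langle r^2\rangle}.$$
We shall twice use the following fact. If $F\ge0$ on $(0,r_0)$, $F\le0$ on $(r_0,\infty)$, and $w$ is positive and nonincreasing, then
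$$\int Fw\,dr\ge w(r_0)\int F\,dr.\tag{11}$$

*(a) The function $\phi'$ is nondecreasing.* This property is due to [13]. We include a proof to make clear that it covers a repulsive Coulomb term. For real $c$ put $u_c=r^2e^{-cr/2}$ and
$$W=u_c'u-u_cu'=\tfrac12u_cu\,(\phi'-c).$$
Then $W(0)=W(\infty)=0$ and
$$W'=\frac{u_cu}{r}\Big(\frac{c^2r}4-2c-rV_\Pi\Big).$$
The last factor is concave, so the set where $W'>0$ is an interval. Thus $W\le0$ before this interval, $W$ increases within it, and $W\ge0$ after it. So $\phi'-c$ never passes from positive to negative values. Since $c$ is arbitrary, the claim follows.

*(b) A moment bound.* Integrating $(r^nu^2)'$ gives
$$c_n\equiv(n+4)\frac{\langle r^{n-1}\rangle}{\langle r^n\rangle}=\frac{\langle r^n\phi'\rangle}{\langle r^n\rangle}.$$
By (a), $r$ and $\phi'$ have nonnegative covariance in the weight $r^nu^2$, so $c_{n+1}\ge c_n>0$. Now $c_1c_2=\lambda^2$ and $c_3c_4=56\langle r^2\rangle/\langle r^4\rangle$. Hence
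$$\lambda^2\langle r^4\rangle\le56\,\langle r^2\rangle .\tag{12}$$
This is a case of the classical moment inequality for log-concave functions [15].

*(c) The ratio of $v$ to $u$.* Put $p=uv$ and $y=u'/u-v'/v$. The two radial equations give
$$(py)'=(D-\delta)\,p.\tag{13}$$
The function $py$ vanishes at $0$ and $\infty$, and $D-\delta$ is nonincreasing. Hence $y\ge0$.

We compare $y$ with
$$\bar y=\frac{Dr}5\Big(1+\frac{\lambda r}6\Big).$$
With $k=D\lambda^2/30=D/\langle r^2\rangle$, direct differentiation gives
$$\bar y'+\frac{4\bar y}r=D+\lambda\bar y-kr^2.\tag{14}$$
Let $Y=\int_0^ry$ and $\bar Y=\int_0^r\bar y$, so that $v\propto ue^{-Y}$. Define
$$\rho=pe^{-\bar Y}\propto u^2e^{-Y-\bar Y},\qquad P=\rho\,(\bar y-y).$$
Then $P(0)=P(\infty)=0$. From (13), (14) and $p'/p=4/r-\phi'-y$ we obtain
$$P'=\rho\,(r^2A+\bar yB),\qquad A=\frac{\delta}{r^2}-k-\frac{\bar y^2}{r^2},\qquad B=\lambda-\phi'.\tag{15}$$
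Both $A$ and $B$ are nonincreasing, by (S2) and (a).

Consider the term containing $B$. Integrating $(\bar yu^2)'$ and using (14) gives
$$\langle\bar yB\rangle=k\langle r^2\rangle-D=0.$$
Then (11), with $w=e^{-Y-\bar Y}$, gives $\int_0^\infty\rho\bar yB\ge0$. The partial integral first rises and then falls to this limit, so
$$\int_0^r\rho\,\bar yB\,dr'\ge0\quad\text{for every }r.\tag{16}$$

Since $A\to-\infty$, there is an $r_A\ge0$ with $A\ge0$ below $r_A$ and $A\le0$ above it. On $[0,r_A]$, equations (15) and (16) give $P\ge0$.

For $r>r_A$ write $P'=\rho\bar y\,[(r^2/\bar y)A+B]$. The factor $r^2/\bar y$ is positive and increasing, while $A$ is nonpositive and nonincreasing. So the square bracket is nonincreasing, and $P'$ can change sign only from plus to minus. As $P(r_A)\ge0$ and $P(\infty)=0$, we have $P\ge0$ here too. We have shown that
$$0\le y\le\frac{Dr}5\Big(1+\frac{\lambda r}6\Big),\qquad0\le Y\le\frac{Dr^2}{10}\Big(1+\frac{\lambda r}9\Big).\tag{17}$$
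Nothing has been assumed about the size of $\delta$.

### 3.4 The inequality among three multiplets

Introduce
$$a=\frac{Dr^2}{10},\qquad s=\frac y{a'},\qquad\gamma=\frac{Y+a}2,\qquad x=\lambda r.$$
As a trial state for $H_4$ we take
$$f=\sqrt2\,ue^{-\gamma},\qquad g=\sqrt3\,u.$$
It has finite energy by (17). Since $f/v\propto e^{(Y-a)/2}$ and $a'^2=2Da/5$, equation (6) gives
$$\langle f|h(2)+\delta-D|f\rangle=\frac D5\big\langle ae^{-2\gamma}(s-1)^2\big\rangle .$$
For $l=2$ the second term of (5) vanishes. The third equals $\frac{6D}5\langle(1-e^{-\gamma})^2/a\rangle$. Therefore
$$J\equiv Q_2-\frac{2D}5\big(\|f\|^2+\|g\|^2\big)=\frac D5\Big\langle ae^{-2\gamma}(s-1)^2-6(1-e^{-2\gamma})+\frac6a(1-e^{-\gamma})^2\Big\rangle .\tag{18}$$
It remains to show that $J<0$.

Let $\omega=(1-e^{-2\gamma})/2\gamma$. This function is positive, and it decreases with $r$ because $\gamma$ increases. It satisfies
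$$e^{-2\gamma}\le\omega,\qquad(1-e^{-\gamma})^2=2\gamma\omega\tanh\frac\gamma2\le\gamma^2\omega .$$
Inserting these bounds in (18), and using $\gamma/a-1=\frac12(Y/a-1)$, gives
$$J\le\frac D5\Big\langle\omega a\Big[(s-1)^2+\frac32\Big(\frac Ya-1\Big)^2-6\Big]\Big\rangle .$$
By (17), $(s-1)^2\le1+x^2/36$ and $(Y/a-1)^2\le1+x^2/81$. Hence
$$J\le-\frac D5\Big\langle\omega a\Big(\frac72-\frac{5x^2}{108}\Big)\Big\rangle .$$
Let $r_0$ be the zero of the last factor. We apply (11) with $w=\omega$, and then (12) in the form $\langle ax^2\rangle\le56\langle a\rangle$:
$$J\le-\frac D5\,\omega(r_0)\,\langle a\rangle\Big(\frac72-\frac{70}{27}\Big)<0.$$
The variational principle now gives $M_4-M_2<\frac25D$. Thus, **for all potentials obeying (S0), (S1) and (S2),**
$$\boxed{\ 5M_4<3M_2+2M_3\ }\tag{19}$$
In view of (7), this is the left inequality in (1).

In the string regime $\delta$ eventually falls, as $2\pi/r$ [6]. This can be accommodated. Keep (S0) and (S1), assume only that $\delta/r^2$ is nonincreasing, and set
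$$\hat\delta(r)=\sup_{0<t\le1}\delta(tr).$$
Then $\hat\delta$ satisfies (S2). Replacing $\delta$ by $\hat\delta$ leaves $M_2$ fixed and cannot lower $M_4$. It raises $M_3$ by at most $\int(\hat\delta-\delta)v^2$. Hence
$$5M_4<3M_2+2M_3+2\int(\hat\delta-\delta)\,v^2dr.\tag{20}$$
The extra term involves only the part of the $H_3$ wave function beyond the point where $\delta$ starts to fall.

### 3.5 The constants are optimal

Take $V_\Pi=r^2$ and $\delta=\kappa r^2$ with $\kappa>0$. These satisfy (S0)–(S2), and
$$M_5-M_2=2,\qquad M_3-M_2=5(\sqrt{1+\kappa}-1)=\tfrac52\kappa-\tfrac58\kappa^2+O(\kappa^3).$$
At $\kappa=0$ the $l=2$ problem separates into a $P$ wave and an $F$ wave. In that basis the perturbation has $PP$ element $\frac25\kappa r^2$ and $PF$ element $\frac{\sqrt6}5\kappa r^2$. The only excited states it reaches from $u$ are the first radial excitation and the lowest $F$ wave, both 4 units higher. With $\langle r^2\rangle=\frac52$ and $\langle r^4\rangle=\frac{35}4$, regular perturbation theory gives
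$$M_4-M_2=\kappa-\frac{\kappa^2}4\Big(\frac4{25}\cdot\frac52+\frac6{25}\cdot\frac{35}4\Big)+O(\kappa^3)=\kappa-\tfrac58\kappa^2+O(\kappa^3).$$
As $\kappa\to0$, the ratio $(M_4-M_2)/(M_3-M_2)$ tends to $2/5$. The left side of (10) tends to $5/2$, which equals the right side. So neither the ratio $2/5$ in (19) nor the constant 5 in (10) can be reduced.

Some shape condition is needed for (19). Take $V_\Pi=r^2$ and $\delta=c/r^2$. A channel with centrifugal coefficient $\mu$ has lowest energy $2+\sqrt{4\mu+1}$. Here $\mu=2+c$ for $H_3$, and $\mu=2+\frac25c-\frac3{125}c^2+O(c^3)$ for $H_4$. Then
$$(M_4-M_2)-\tfrac25(M_3-M_2)=\tfrac2{1125}c^2+O(c^3),$$
which is positive for small $c$. By convergence of the eigenvalues, the violation persists for $\delta=c/(r^2+\eta^2)$ with $\eta$ small. That example satisfies (S0) and (S1).

## 4. The numerical results

The numbers in this section are obtained by inserting published masses in the inequalities.

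The lattice potentials of [5] are parametrized as
$$V_\Pi=\frac{A_1}r+A_2+A_3r^2,\qquad\delta=\frac{B_1r^2}{1+B_2r+B_3r^2}.$$
Conditions (S0)–(S2) hold whenever $A_3,B_1>0$ and $B_2,B_3\ge0$. So (1) holds throughout this family, for every quark mass.

Inequalities (19) and (10) turn the three masses $M_2,M_3,M_4$ into a test and a prediction:
$$M_3>M_2+\tfrac52(M_4-M_2),\qquad M_5\le M_2+5\Big[\frac4{M_4-M_2}-\frac6{M_3-M_4}\Big]^{-1}.\tag{21}$$
The second bound holds whenever the square bracket is positive.

Table 1 shows both bounds. Its first two rows are the spin-singlet masses of [8], which come from a numerical solution of (2). The last row contains the lattice spin averages of [12], with the multiplet assignment of [8]. We obtained it by adding the offsets quoted in [8] to the second row.

**Table 1.** Hybrid masses and the bounds (21), in MeV.

| | $M_1$ | $M_2$ | $M_4$ | $M_5$ | $M_3$ | $\frac{M_4-M_2}{M_3-M_2}$ | Lower bound on $M_3$ | Upper bound on $M_5$ |
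|---|---|---|---|---|---|---|---|---|
| $b\bar bg$ [8] | 10690 | 10761 | 10819 | 10870 | 11012 | 0.23 | 10906 | 10893 |
| $c\bar cg$ [8] | 4011 | 4145 | 4232 | – | 4486 | 0.26 | 4362 | 4369 |
| $c\bar cg$, lattice | 4392 | 4471 | 4624 | – | 4637 | 0.92 | 4853 | – |

Inequality (10) is close to saturation for realistic potentials. From the bottomonium values of $M_2$, $M_3$ and $M_5$ alone it gives $M_4\ge10813$ MeV, which is 6 MeV below the computed mass.

The lattice row respects the order (7) but violates (19). Its $M_4$ is 87 MeV too high or, equivalently, its $M_3$ is more than 210 MeV too low. No potentials obeying (S0)–(S2) can reproduce these central values through (2), whatever the quark mass and the zero of energy.

We attach no statistical significance to this violation. That would require the correlated lattice errors, together with the omitted $1/m^2$ terms, which are estimated in [8] at about 30 MeV per state.

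## 5. Conclusion and discussion

We have obtained exact constraints on the heavy hybrid spectrum, with the quark motion and the channel coupling both retained. The order (7) and the inequalities (9) and (10) hold for all confining potentials obeying (S0). Inequality (19) holds under two further qualitative conditions. The results are nonperturbative in the $\Sigma$–$\Pi$ splitting, and the constants in (10) and (19) are optimal. They constrain mass differences and do not fix the absolute masses.

The hyperfine interaction of order $1/m$ is proportional to the total quark spin [7,8], so it vanishes on spin singlets. However strong it is, the singlets therefore still obey (1). In particular,
$$5M(2^{++})<3M(1^{++})+2M(0^{++}).$$
Spin-independent corrections that only change $V_\Pi$ and $V_\Sigma$ are also covered, provided the hypotheses are preserved.

Our proofs concern equation (2). They do not include corrections to its channel coupling, general $1/m^2$ terms, mixing with quarkonium [4,9], or open-flavor channels [16]. If the violation in Table 1 survives more precise lattice data, refitting the static potentials within our class cannot remove it. It would have to come from one of these omitted effects, from a failure of the shape conditions, or from a misassignment of the lattice states, a possibility raised on other grounds in [11].
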